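\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}

\title[The sharp matrix $A_p$ lower bound]{A short proof of the sharp matrix $A_p$ lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, Secondary 42B35, 47A30}
\keywords{Matrix weights, Hilbert transform, commutators, Cantor set}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Jiao, Quan, Wu, and Xie that the exponent $1+1/[p(p-1)]$ in the matrix $A_p$ bound for the Hilbert transform is sharp. The example is a $2\times2$ weight of the triangular type used by Bu, Yang, and Yuan, built here from a counting function and a sum of jumps. One computation with geometric series covers all $1<p<\infty$ and gives explicit constants.
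\end{abstract}
\maketitle

\section{Introduction}

Let $1<p<\infty$ and $q=p/(p-1)$. By a theorem of Hunt, Muckenhoupt, and Wheeden \cite{HMW}, the Hilbert transform
\[
Hf(x)=\frac1\pi\,\mathrm{p.v.}\int_\R\frac{f(y)}{x-y}\,dy
\]
is bounded on $L^p(w)$ exactly when the scalar weight $w$ belongs to $A_p$. Its norm is then at most a multiple of $[w]_{A_p}^{\max\{1,1/(p-1)\}}$, and this power is optimal \cite{Pet,Hyt}.

A matrix weight $W$ is a locally integrable matrix function on $\R$ that is positive definite almost everywhere. One puts $\|\mathbf f\|_{L^p(W)}=\|W^{1/p}\mathbf f\|_{L^p}$ and lets $H$ act on each coordinate. The weights for which $H$ is bounded were identified by Treil and Volberg \cite{TV} for $p=2$, and by Nazarov and Treil \cite{NT} and Volberg \cite{Vol} in general. In Roudenko's form \cite{Rou}, their condition is the finiteness of
\begin{equation}\label{eq:Ap}
[W]_{A_p}=\sup_I\frac1{|I|}\int_I\Bigl(\frac1{|I|}\int_I
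\|W(x)^{1/p}W(y)^{-1/p}\|_{\op}^q\,dy\Bigr)^{p/q}dx,
\end{equation}
where $I$ runs over the bounded intervals of positive length. The estimate
\begin{equation}\label{eq:upper}
\|H\|_{L^p(W)\to L^p(W)}\lesssim[W]_{A_p}^{1+1/[p(p-1)]}
\end{equation}
is due to Nazarov, Petermichl, Treil, and Volberg \cite{NPTV} for $p=2$, and to Cruz-Uribe, Isralowitz, and Moen \cite{CIM} for all $p$.

It was conjectured that \eqref{eq:upper} holds with the scalar exponent. Domelevo, Petermichl, Treil, and Volberg \cite{DPTV} showed instead that \eqref{eq:upper} is sharp for $p=2$, and Jiao, Quan, Wu, and Xie \cite[Theorem~1.1]{JQWX} showed that it is sharp for every $p$. We prove their theorem in the following explicit form.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $Q\ge1$. There are a $2\times2$ matrix weight $W$ on $\R$ with $[W]_{A_p}\le2000^p\,Q$ and a nonzero $\mathbf f\in L^p(W)$ for which
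\[
\|H\mathbf f\|_{L^p(W)}\ge9\,Q^{1+1/[p(p-1)]}\,\|\mathbf f\|_{L^p(W)}.
\]
\end{theorem}

The proofs in \cite{DPTV,JQWX} build a dyadic weight by rotations and stretches, estimate a Haar shift, and reach $H$ by remodeling. The closest work to ours is that of Bu, Yang, and Yuan \cite{BYY1}, who found a direct construction and applied it to non-degenerate convolution Calder\'on--Zygmund operators in any dimension. In \cite{BYY2} they adapt it to a weak-type lower bound for $H$, which again gives the sharpness of \eqref{eq:upper} for $p\ge2$. We take our overall scheme from these two papers. The weight comes from a triangular matrix made of two scalar weights, singular on a Cantor set, and a nondecreasing function $\varphi$. One coordinate of the output is then the commutator of $\varphi$ with $H$, whose kernel is nonnegative. The link between triangular matrix weights and commutators is older; see \cite{GPTV,IPT}.

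Our contribution is a choice of the three ingredients for which most of the estimates in that scheme are no longer needed.
\begin{enumerate}[\rm(i)]
\item The scalar weights have the form $t^{n(x)}$, where $n(x)$ counts the Cantor intervals containing $x$ and each interval lies well inside its parent. Their averages on the Cantor intervals obey one exact formula, and an arbitrary interval $I$ is governed by the single number $\min_In$. This replaces the layers of the distance function, their volume estimates, and the analysis by size and position in \cite[Lemmas~2.5--2.7]{BYY1}.
\item The function $\varphi$ is not continuous. It is a sum of jumps, one at the midpoint of each Cantor interval. We need neither plateaus nor a modulus of continuity as in \cite[Lemma~2.4]{BYY1}. The oscillation of $\varphi$ is found by counting midpoints, and the commutator is estimated one jump at a time.
\item The two test functions also have the form $t^{n(x)}$, and are chosen symmetrically in $p$ and $q$. Their pairing and the product of their norms contain the same geometric series, which cancels. So there is no truncation depth to select, and the range $1<p<2$, reached by duality in \cite{JQWX,BYY1}, needs no separate argument.
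\end{enumerate}
The final bound is the product $Q\cdot Q^{1/(p-1)}\cdot Q^{-1/p}$ of the masses of the two scalar weights and the height of $\varphi$. The only property of $H$ that we quote is that the principal value exists almost everywhere for integrable functions.

Section~\ref{sec:weight} defines the weight and bounds its characteristic. Section~\ref{sec:test} defines the test functions, Section~\ref{sec:comm} estimates the commutator, and Section~\ref{sec:final} deduces Theorem~\ref{thm:main}.

\section{Construction of the \texorpdfstring{$A_p$}{Ap} weight}\label{sec:weight}

Fix $1<p<\infty$ and $Q\ge1$, and write $\langle h\rangle_I=|I|^{-1}\int_Ih$.

\subsection{The intervals and the scalar averages}
Let $I_0=[0,1]$ and $\mathcal P_0=\{I_0\}$. To obtain $\mathcal P_{k+1}$, cut every $J\in\mathcal P_k$ into five closed intervals of equal length and keep the second and the fourth. Thus $\mathcal P_k$ consists of $2^k$ disjoint closed intervals of length $5^{-k}$. Let $E_k$ be their union, and set
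\[
n(x)=\sum_{k\ge1}\one_{E_k}(x),\qquad x\in\R.
\]
Since $|E_k|=(2/5)^k$, the function $n$ is finite almost everywhere.

Let $J\in\mathcal P_k$ have midpoint $c_J$. Then $n(c_J)=k$, and $n|_J$ is symmetric about $c_J$. For $j\ge0$, the set $\{n=k+j\}$ fills the fraction $\frac35(\frac25)^j$ of $J$. Summing over $j$, we get for $1\le t<5/2$
\begin{equation}\label{eq:moment}
\langle t^n\rangle_J=t^k\,m(t),\qquad\text{where}\quad m(t)=\frac3{5-2t}.
\end{equation}
Note that $m$ is increasing and $m\ge1$ on $[1,5/2)$.

\subsection{The weight}
Since $m(9/4)=6$, we may define $a,b\in[9/4,5/2)$ and $\rho\le4/9$ by
\begin{equation}\label{eq:parameters}
m(a)=6Q,\qquad m(b)=6Q^{1/(p-1)},\qquad\rho=a^{-1/p}b^{-1/q}.
\end{equation}
Put
\begin{equation}\label{eq:phi}
u=a^{n/p},\qquad v=b^{n/q},\qquad
\varphi=Q^{-1/p}\sum_{k\ge0}\rho^k\sum_{J\in\mathcal P_k}\one_{(c_J,\infty)}.
\end{equation}
As $\sum_{k\ge0}(2\rho)^k\le9$, we have $0\le\varphi\le9$. Our weight is defined almost everywhere by
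\[
W=(B^*B)^{p/2},\qquad
B=\begin{pmatrix}1/v&0\\-u\varphi&u\end{pmatrix}.
\]
It is positive definite because $B$ is invertible. It is locally integrable by \eqref{eq:moment}, because $\|W\|_{\op}=\|B\|_{\op}^p\le11^pa^n$. By polar decomposition, $W^{1/p}=UB$ with $U(x)$ orthogonal. We may therefore replace $W^{1/p}$ by $B$ and $W^{-1/p}$ by $B^{-1}$, both in the norm of $L^p(W)$ and in \eqref{eq:Ap}.

\subsection{The \texorpdfstring{$A_p$}{Ap} estimate}

\begin{proposition}\label{prop:Ap}
We have $[W]_{A_p}\le2000^p\,Q$.
\end{proposition}

All the geometry needed for this is in the next lemma.

\begin{lemma}\label{lem:interval}
Let $I$ be a bounded interval of positive length, and let $k=\min_In$. Then
\begin{enumerate}[\rm(i)]
\item $\langle t^{n-k}\rangle_I\le26\,m(t)$ for $1\le t<5/2$;
\item $|\varphi(x)-\varphi(y)|\le9\,Q^{-1/p}\rho^k$ for $x,y\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
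If $k\ge1$, then $I$ is a connected subset of $E_k$, so it lies in some $J\in\mathcal P_k$. If $k=0$, take $J=I_0$. In both cases $I\cap I_0\subseteq J$, and $n=k$ on $I\setminus J$.

(i) If $I$ misses $E_{k+2}$, then $t^{n-k}\le t<3$ on $I$ and we are done. Otherwise $I$ meets both $E_{k+2}$ and $\R\setminus E_{k+1}$. These sets are at distance $5^{-k-2}$, so $|J|\le25|I|$. By \eqref{eq:moment},
\[
\int_It^{n-k}\le|I|+|J|\,m(t)\le26\,m(t)\,|I|.
\]

(ii) Only the jumps located in $I$ contribute to $\varphi(x)-\varphi(y)$. If $K\in\mathcal P_j$ and $c_K\in I$, then $j=n(c_K)\ge k$ and $c_K\in J$. Hence $K$ is one of the $2^{j-k}$ members of $\mathcal P_j$ inside $J$. Finally, $\sum_{j\ge k}2^{j-k}\rho^j\le9\rho^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Ap}]
Matrix multiplication gives
\[
B(x)B(y)^{-1}=
\begin{pmatrix}
v(y)/v(x)&0\\
u(x)v(y)\bigl(\varphi(y)-\varphi(x)\bigr)&u(x)/u(y)
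\end{pmatrix}.
\]
Fix $I$, let $k=\min_In$, and put $X=a^{(n-k)/p}$ and $Y=b^{(n-k)/q}$. For almost all $x,y\in I$, the diagonal entries are at most $Y(y)$ and $X(x)$, and $u(x)v(y)=\rho^{-k}X(x)Y(y)$. So Lemma~\ref{lem:interval}(ii) yields
\[
\|B(x)B(y)^{-1}\|_{\op}\le X(x)+Y(y)+9\,Q^{-1/p}X(x)Y(y).
\]
By Lemma~\ref{lem:interval}(i), \eqref{eq:parameters}, and the relation $(p-1)q=p$,
\[
\langle X^p\rangle_I^{1/p}\le156^{1/p}Q^{1/p},\qquad
\langle Y^q\rangle_I^{1/q}\le156^{1/q}Q^{1/p}.
\]
Apply Minkowski's inequality in \eqref{eq:Ap}, first in $y$ and then in $x$, to get
\[
[W]_{A_p}^{1/p}\le\bigl(156^{1/p}+156^{1/q}+9\cdot156\bigr)Q^{1/p}\le2000\,Q^{1/p}.\qedhere
\]
\end{proof}

\section{Construction of the test functions}\label{sec:test}

Let $z=\max\{a,b\}$, $\alpha=z^{1/p}b^{1/q}$, and $\beta=a^{1/p}z^{1/q}$. Then
\begin{equation}\label{eq:alphabeta}
b\le\alpha<5/2,\qquad a\le\beta<5/2,\qquad\rho\alpha\beta=z.
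\end{equation}
Define
\[
f=\alpha^n\one_{I_0},\qquad g=\beta^n\one_{I_0},\qquad
\mathbf f=\begin{pmatrix}f\\\varphi f\end{pmatrix}.
\]
These functions are integrable by \eqref{eq:moment}. The coordinates of $B\mathbf f$ are $f/v$ and $0$, and $(f/v)^p=(g/u)^q=z^n\one_{I_0}$. Hence \eqref{eq:moment} also gives
\begin{equation}\label{eq:norms}
\|\mathbf f\|_{L^p(W)}=m(z)^{1/p},\qquad\|g/u\|_{L^q}=m(z)^{1/q}.
\end{equation}

\section{A lower bound for \texorpdfstring{$[\varphi,H]$}{the commutator}}\label{sec:comm}

Write $[\varphi,H]f=\varphi Hf-H(\varphi f)$.

\begin{proposition}\label{prop:comm}
We have $[\varphi,H]f\ge0$ almost everywhere, and
\[
\int_\R g\,[\varphi,H]f\ge9\,Q^{1+1/[p(p-1)]}\,m(z).
\]
\end{proposition}

\begin{proof}
For almost every $x$, both principal values exist. Since $\varphi$ is nondecreasing and $f\ge0$, monotone convergence removes the truncation in their difference:
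\[
[\varphi,H]f(x)=\frac1\pi\int_\R\frac{\varphi(x)-\varphi(y)}{x-y}\,f(y)\,dy.
\]
Consider the jump attached to one interval $J\in\mathcal P_k$. Its kernel
\[
\frac{\one_{(c_J,\infty)}(x)-\one_{(c_J,\infty)}(y)}{x-y}
\]
is nonnegative, and is at least $1/|J|$ when $x,y\in J$ lie on opposite sides of $c_J$. By symmetry, each half of $J$ carries half of $\int_Jf$. For $x\in J\setminus\{c_J\}$, the integral of this kernel against $f(y)$ is therefore at least $\frac12\langle f\rangle_J=\frac12\alpha^km(\alpha)$. Adding these nonnegative contributions over all the jumps in \eqref{eq:phi}, we find
\[
[\varphi,H]f\ge\frac{Q^{-1/p}\,m(\alpha)}{2\pi}\sum_{k\ge0}(\rho\alpha)^k\one_{E_k}
\qquad\text{almost everywhere}.
\]
By \eqref{eq:moment}, $\int_{E_k}g=(2\beta/5)^km(\beta)$. Since $\rho\alpha\beta=z$, it follows that
\[
\int_\R g\,[\varphi,H]f\ge\frac{Q^{-1/p}\,m(\alpha)\,m(\beta)}{2\pi}\sum_{k\ge0}\Bigl(\frac{2z}5\Bigr)^k.
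\]
The series equals $\frac53m(z)$. By \eqref{eq:alphabeta} and \eqref{eq:parameters},
\[
m(\alpha)\,m(\beta)\ge m(b)\,m(a)=36\,Q^{1+1/(p-1)}.
\]
This proves the claim, because $\frac{30}\pi>9$ and $\frac1{p-1}-\frac1p=\frac1{p(p-1)}$.
\end{proof}

\section{From the commutator to the Hilbert transform}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:Ap} bounds $[W]_{A_p}$, and \eqref{eq:norms} shows that $0\ne\mathbf f\in L^p(W)$. The second coordinate of $B\,H\mathbf f$ is
\[
-u\varphi Hf+uH(\varphi f)=-u\,[\varphi,H]f.
\]
By Proposition~\ref{prop:comm}, H\"older's inequality, and \eqref{eq:norms},
\[
9\,Q^{1+1/[p(p-1)]}\,m(z)
\le\bigl\|u\,[\varphi,H]f\bigr\|_{L^p}\,\|g/u\|_{L^q}
\le\|H\mathbf f\|_{L^p(W)}\,m(z)^{1/q}.
\]
Divide by $m(z)^{1/q}$ and use $m(z)^{1/p}=\|\mathbf f\|_{L^p(W)}$.
\end{proof}

\end{document}
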